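\documentclass[]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\pa}{\partial}
\newcommand{\jx}{\langle\xi\rangle}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{pro}[lem]{Proposition}
\newtheorem{defn}[lem]{Definition}

\begin{document}

\title[Two hyperbolic relaxation models via eigenvectors]
{An eigenvector proof of the decay estimates for two hyperbolic relaxation models}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Ueda, Duan and Kawashima proved decay estimates of the regularity-loss type for two families of $m\times m$ symmetric hyperbolic systems with non-symmetric relaxation, by combining long chains of weighted energy inequalities. We give a short elementary proof of both of their theorems. The Cayley--Hamilton theorem reduces the problem to a lower bound for the damped component of an eigenvector, and this bound is read off from a three-term recursion. No compensating matrix is needed. The same argument improves the types $(m-3,m-2)$ and $((3m-10)/2,2(m-3))$ found by those authors to $(m-4,m-3)$ and $((m-2)/2,m-2)$. The improved rates are optimal at low frequencies for all admissible coefficients, and at high frequencies for generic ones.
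\end{abstract}

\maketitle

Keywords: Decay structure, Regularity-loss, Symmetric hyperbolic system, Eigenvector estimate

MSC 2010: 35B35, 35B40, 35L40

\tableofcontents

\section{Introduction}

We study the large-time behavior of the solution $u=u(t,x)\in\R^m$, $t>0$, $x\in\R$, of the Cauchy problem
\begin{equation}\label{sys}
u_t+A_mu_x+L_mu=0,\qquad u|_{t=0}=u_0 .
\end{equation}
Throughout, $A_m$ and $L_m$ are constant real $m\times m$ matrices, $A_m$ is symmetric, and $[L_m]^{\rm sy}=(L_m+L_m^T)/2$ is nonnegative definite. In the two models treated below $[L_m]^{\rm sy}$ has rank one, so that a single component of $u$ is damped directly. The question is how fast this damping reaches the others. In the Fourier space, one looks for an estimate
\begin{equation}\label{point}
|\hat u(t,\xi)|\le Ce^{-c\la(\xi)t}|\hat u_0(\xi)|,
\qquad \la(\xi)=\frac{\xi^{2p}}{(1+\xi^2)^q},
\end{equation}
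valid for all $t\ge0$ and $\xi\in\R$. Its spectral counterpart concerns the eigenvalue problem
\begin{equation}\label{eig}
(\eta I+i\xi A_m+L_m)\phi=0,\qquad \eta\in\C,\quad \phi\in\C^m\setminus\{0\}.
\end{equation}

\begin{defn}[\cite{UDK12}]
Let $p,q$ be positive integers. We say that \eqref{sys} is (uniformly dissipative) of the type $(p,q)$ if there is $c>0$ such that
$\Re\,\eta\le-c\,\xi^{2p}/(1+\xi^2)^q$
whenever $\xi\in\R$ and $(\eta,\phi)$ solves \eqref{eig}.
\end{defn}

Let us recall what is known. For symmetric $L_m$, Umeda-Kawashima-Shizuta \cite{UKS84} and Shizuta-Kawashima \cite{SK85} obtained \eqref{point} with $(p,q)=(1,1)$ when no eigenvector of $A_m$ lies in $\ker L_m$. Beauchard-Zuazua \cite{BZ11} identified this condition with the Kalman rank condition. For non-symmetric $L_m$ it may happen that $p<q$, and then decay in time costs derivatives of the data. This regularity-loss was found by Ide-Haramoto-Kawashima \cite{IHK08} for the dissipative Timoshenko system, which is of the type $(1,2)$. A structural condition for that type was given in \cite{UDK12}. Mori-Kawashima \cite{MK16} showed that the Timoshenko-Cattaneo system is of the type $(2,3)$.

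In \cite{UDK17}, Ueda-Duan-Kawashima extended the Timoshenko-Cattaneo system and the Timoshenko system to higher phase dimensions. We call the extensions Model I and Model II, as they do; see \eqref{mat1} and \eqref{mat2} below. Their main results are the following.

\begin{pro}[{\cite[Theorems 2.1 and 3.1]{UDK17}}]\label{known}
The estimate \eqref{point} holds with
\begin{alignat*}{2}
(p,q)&=(m-3,\ m-2)&\quad&\text{for Model I, $m\ge6$ even},\\
(p,q)&=\big(\tfrac12(3m-10),\ 2(m-3)\big)&&\text{for Model II, $m\ge4$ even}.
\end{alignat*}
With the same $(p,q)$, if $u_0\in H^s\cap L^1$ and $k,\ell,s$ are nonnegative integers with $k+\ell\le s$, then
\begin{equation}\label{decay}
\|\pa_x^ku(t)\|_{L^2}\le C(1+t)^{-\frac1{2p}(\frac12+k)}\|u_0\|_{L^1}
+C(1+t)^{-\frac{\ell}{2(q-p)}}\|\pa_x^{k+\ell}u_0\|_{L^2}.
\end{equation}
\end{pro}

The proofs in \cite{UDK17} construct a Lyapunov functional from about $m$ energy identities, each with its own frequency weight and small parameter. General theories have been developed since then. Ueda \cite{U18} extended the stability criterion of \cite{SK85} to non-symmetric relaxation, and Maekawa-Ueda \cite{MU21} characterized dissipative structures of low order algebraically. Crin-Barat-Liverani-Shou-Zuazua \cite{CLSZ} proved decay under a frequency-dependent Kalman condition and, under further structural assumptions, gave an algorithm for building Lyapunov functionals. In that approach the exponents remain to be computed for each system, which becomes hard when $m$ is large (see \cite[Section 2.1]{CLSZ}).

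The purpose of this paper is to prove Proposition \ref{known} without constructing any functional. We use two facts. First, the type $(p,q)$ already implies \eqref{point}, regardless of multiple eigenvalues or Jordan blocks. Second, the real part of the inner product of \eqref{eig} with $\phi$ is
\begin{equation}\label{basic}
-\Re\,\eta\,|\phi|^2=\langle[L_m]^{\rm sy}\phi,\phi\rangle ,
\end{equation}
so the type is decided by the relative size of the damped component of an eigenvector. We estimate that size by solving the eigenvalue equations one row at a time. The outcome is
\[
(p,q)=(m-4,\ m-3)\ \ \text{for Model I},\qquad
(p,q)=\big(\tfrac12(m-2),\ m-2\big)\ \ \text{for Model II},
\]
see Theorems \ref{thm1} and \ref{thm2}. These theorems contain Proposition \ref{known}. They improve it in every case except Model II with $m=4$, where the results coincide. On the other hand, our proof does not produce the explicit compensating matrices that accompany the energy method of \cite{UDK17}.

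The tools are classical. The first fact is an application of the inequality $\|T^m\|\le(2^m-1)\,{\rm spr}(T)\,\|T\|^{m-1}$ for an $m\times m$ matrix $T$ with spectral radius ${\rm spr}(T)$. This inequality and its Cayley--Hamilton proof, which we repeat, can be found at the beginning of Bochi \cite{Bo03}. Our eigenvector bounds are quantitative forms of the criteria in \cite{SK85,U18}, and of the familiar fact that an eigenvector of a Jacobi matrix cannot vanish at an end point. For Model II we also use the standard device of pairing a quadratic eigenvalue problem with its eigenvector (cf.~\cite{TM01}).

Section 2 contains the reduction to \eqref{eig}. Sections 3 and 4 treat Model I and Model II; in each we state the result and then prove it. This completes the proof of Proposition \ref{known}. Section 5 is a supplement on the optimality of the exponents, a question raised in \cite{UDK17}.

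\medskip
\noindent{\it Notations.}\ \
We write $\langle\cdot,\cdot\rangle$ and $|\cdot|$ for the Hermitian inner product and norm, $\|X\|$ for the operator norm of a matrix $X$, and $X^*$ for its adjoint. The Lebesgue and Sobolev spaces $L^1$, $L^2$, $H^s$ are taken over $\R$, and $\jx=(1+\xi^2)^{1/2}$. The positive constants $C$ and $c$ depend only on $A_m$ and $L_m$ (and on $k,\ell$ where these occur).

\section{Reduction to the eigenvalue problem}

\begin{lem}\label{red}
If \eqref{sys} is of the type $(p,q)$ with $p<q$, then \eqref{point} and \eqref{decay} hold.
\end{lem}

\begin{proof}
Fix $t\ge0$ and $\xi\in\R$, and put $T=e^{-t(i\xi A_m+L_m)/m}$, so that $\hat u(t,\xi)=T^m\hat u_0(\xi)$. Every solution of $y'+(i\xi A_m+L_m)y=0$ satisfies $(|y|^2)'=-2\langle[L_m]^{\rm sy}y,y\rangle\le0$, hence $\|T\|\le1$. By assumption, the eigenvalues $e^{t\eta/m}$ of $T$ have modulus at most $\varepsilon:=e^{-c\la(\xi)t/m}\le1$. The characteristic polynomial $z^m+b_1z^{m-1}+\dots+b_m$ of $T$ therefore has $|b_j|\le\binom mj\varepsilon$, and the Cayley--Hamilton theorem gives
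\[
\|T^m\|=\Big\|\sum_{j=1}^mb_jT^{m-j}\Big\|\le2^me^{-c\la(\xi)t/m}.
\]
This is \eqref{point}.

The passage to \eqref{decay} is the usual one (cf.~\cite{UDK12}). We have $\la(\xi)\ge c\xi^{2p}$ for $|\xi|\le1$ and $\la(\xi)\ge c\xi^{-2(q-p)}$ for $|\xi|\ge1$. By the Plancherel theorem,
\begin{align*}
\|\pa_x^ku(t)\|_{L^2}^2
&\le C\|u_0\|_{L^1}^2\int_{|\xi|\le1}\xi^{2k}e^{-ct\xi^{2p}}d\xi\\
&\quad+C\|\pa_x^{k+\ell}u_0\|_{L^2}^2\sup_{|\xi|\ge1}\xi^{-2\ell}e^{-ct\xi^{-2(q-p)}}.
\end{align*}
By scaling, the integral is at most $C(1+t)^{-(2k+1)/(2p)}$ and the supremum is at most $C(1+t)^{-\ell/(q-p)}$.
\end{proof}

When verifying the type we may assume $\xi\ne0$, since $\Re\,\eta\le0$ always holds by \eqref{basic}. We also record the obvious bound
\begin{equation}\label{size}
|\eta|\le\|i\xi A_m+L_m\|\le C\jx .
\end{equation}

\section{Model I}

\subsection{Main result I}

Let $m\ge6$, let $\ga>0$, and let $a_4,\dots,a_m$ be nonzero real numbers. In Model I the nonzero entries of the coefficient matrices are
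\begin{equation}\label{mat1}
\begin{gathered}
(A_m)_{12}=(A_m)_{21}=1,\qquad (A_m)_{j-1,j}=(A_m)_{j,j-1}=a_j\quad(4\le j\le m),\\
(L_m)_{14}=-(L_m)_{41}=1,\qquad (L_m)_{mm}=\ga .
\end{gathered}
\end{equation}
We do not need $m$ to be even.

\begin{thm}\label{thm1}
Model I is of the type $(m-4,m-3)$. Consequently \eqref{point} holds with $\la(\xi)=\xi^{2(m-4)}/(1+\xi^2)^{m-3}$, and for $u_0\in H^s\cap L^1$ and $k+\ell\le s$,
\[
\|\pa_x^ku(t)\|_{L^2}\le C(1+t)^{-\frac1{2(m-4)}(\frac12+k)}\|u_0\|_{L^1}
+C(1+t)^{-\frac\ell2}\|\pa_x^{k+\ell}u_0\|_{L^2}.
\]
\end{thm}

The rate function in Proposition \ref{known} is this $\la(\xi)$ multiplied by $\xi^2/(1+\xi^2)\le1$; it has a larger $p$ and the same $q-p$. So Theorem \ref{thm1} implies both estimates of that proposition for Model I. For $m=6$ we recover the type $(2,3)$ of \cite{MK16}.

\subsection{Eigenvector estimate for Model I}

Let $\xi\ne0$ and put $\rho=\jx/|\xi|\ge1$. The rows of \eqref{eig} are
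\begin{subequations}
\begin{align}
&\eta\phi_1+i\xi\phi_2+\phi_4=0,\label{r1}\\
&\eta\phi_2+i\xi\phi_1=0,\label{r2}\\
&\eta\phi_3+i\xi a_4\phi_4=0,\label{r3}\\
&\eta\phi_4+i\xi(a_4\phi_3+a_5\phi_5)-\phi_1=0,\label{r4}\\
&\eta\phi_j+i\xi(a_j\phi_{j-1}+a_{j+1}\phi_{j+1})=0\qquad(5\le j\le m-1),\label{rj}\\
&(\eta+\ga)\phi_m+i\xi a_m\phi_{m-1}=0.\label{rm}
\end{align}
\end{subequations}
Here \eqref{basic} reads $-\Re\,\eta\,|\phi|^2=\ga|\phi_m|^2$. Since $\la(\xi)=(\jx\rho^{m-4})^{-2}$, it suffices by Lemma \ref{red} to prove
\begin{equation}\label{goal}
|\phi|\le C\jx\rho^{m-4}|\phi_m|.
\end{equation}

\medskip
\noindent{\bf Step 1.}\ \
Put $\kappa=1+|\eta|/|\xi|$. By \eqref{size} we have $\kappa\le C\rho$, and \eqref{rm} gives $|\phi_{m-1}|\le C\rho|\phi_m|$. Each of the $m-5$ equations \eqref{rj} gives $|\phi_{j-1}|\le C\kappa(|\phi_j|+|\phi_{j+1}|)$. Hence
\begin{equation}\label{tail}
N:=\sum_{j=4}^m|\phi_j|\le C\rho\,\kappa^{m-5}|\phi_m|.
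\end{equation}
It remains to bound $\phi_1,\phi_2,\phi_3$ in terms of $N$.

\medskip
\noindent{\bf Step 2.}\ \
Suppose $|\eta|\ge|\xi|$. Then \eqref{r3}, \eqref{r4} and \eqref{r2} give in turn
\[
|\phi_3|\le CN,\qquad|\phi_1|\le C\jx N,\qquad|\phi_2|\le|\phi_1|.
\]
As $N\le C\rho^{m-4}|\phi_m|$ by \eqref{tail}, we obtain \eqref{goal}.

\medskip
\noindent{\bf Step 3.}\ \
Suppose $|\eta|<|\xi|$. Then $\kappa\le2$, so $N\le C\rho|\phi_m|$. Write \eqref{r4} as
\begin{equation}\label{g}
\phi_1=i\xi a_4\phi_3+g,\qquad g:=\eta\phi_4+i\xi a_5\phi_5,\qquad |g|\le C|\xi|N.
\end{equation}
Inserting this in \eqref{r1} and using \eqref{r3}, we find $-i\xi\phi_2=(1+a_4^2\xi^2)\phi_4+\eta g$. Together with \eqref{r2} this yields
\[
|\phi_1|\le|\phi_2|\le C\jx\rho N.
\]
Next, eliminating $\eta$ between \eqref{r2} and \eqref{r3} gives $\phi_1\phi_3=a_4\phi_2\phi_4$. So the first equation of \eqref{g}, multiplied by $\phi_3$, becomes $i\xi a_4\phi_3^2=a_4\phi_2\phi_4-g\phi_3$. Thus
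\[
|\phi_3|^2\le C\rho^2N^2+CN|\phi_3|,\qquad\text{and hence}\qquad|\phi_3|\le C\rho N.
\]
Altogether $|\phi|\le C\jx\rho N\le C\jx\rho^2|\phi_m|$. This implies \eqref{goal} because $m-4\ge2$, and Theorem \ref{thm1} is proved.\qed

\section{Model II}

\subsection{Main result II}

Let $m=2n\ge4$, let $\ga>0$, let $a_4,\dots,a_m$ be nonzero real numbers, and set $a_2=a_3=1$. In Model II the nonzero entries of the coefficient matrices are
\begin{equation}\label{mat2}
\begin{gathered}
(A_m)_{2j-1,2j}=(A_m)_{2j,2j-1}=a_{2j}\quad(1\le j\le n),\\
(L_m)_{2j,2j+1}=-(L_m)_{2j+1,2j}=a_{2j+1}\quad(1\le j<n),\qquad(L_m)_{22}=\ga .
\end{gathered}
\end{equation}

\begin{thm}\label{thm2}
Model II is of the type $((m-2)/2,m-2)$. Consequently \eqref{point} holds with $\la(\xi)=\xi^{m-2}/(1+\xi^2)^{m-2}$, and for $u_0\in H^s\cap L^1$ and $k+\ell\le s$,
\[
\|\pa_x^ku(t)\|_{L^2}\le C(1+t)^{-\frac1{m-2}(\frac12+k)}\|u_0\|_{L^1}
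+C(1+t)^{-\frac\ell{m-2}}\|\pa_x^{k+\ell}u_0\|_{L^2}.
\]
\end{thm}

The rate function in Proposition \ref{known} is this $\la(\xi)$ multiplied by $(\xi^2/(1+\xi^2))^{m-4}\le1$. As before, Theorem \ref{thm2} therefore implies both estimates of that proposition for Model II. For $m=4$ we recover the type $(1,2)$ of \cite{IHK08}.

\subsection{Eigenvector estimate for Model II}

Let $\xi\ne0$ and put $r=(1+\xi^2)/|\xi|\ge1$, so that $\la(\xi)=r^{-2(n-1)}$. By Lemma \ref{red} it suffices to prove $\Re\,\eta\le-c\la(\xi)$.

\medskip
\noindent{\bf Step 1.}\ \
We eliminate the odd components. Put $v_j=\phi_{2j}$ and $w_j=\phi_{2j-1}$ for $1\le j\le n$. Then \eqref{eig} reads
\[
\eta w+Bv=0,\qquad \eta v+\ga Pv-B^*w=0,
\]
where $P={\rm diag}(1,0,\dots,0)$ and $B$ is the $n\times n$ lower bidiagonal matrix with $B_{jj}=i\xi a_{2j}$ and $B_{j+1,j}=-a_{2j+1}$. Since $B$ is invertible, $v=0$ would force $w=0$. So we may normalize $|v|=1$. Multiplying the second equation by $\eta$ and using the first, we get
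\begin{equation}\label{Q}
Qv=0,\qquad Q:=\eta^2I+\ga\eta P+B^*B.
\end{equation}

\medskip
\noindent{\bf Step 2.}\ \
The matrix $Q$ is tridiagonal, its entries are bounded by $C(1+\xi^2)$ in view of \eqref{size}, and $Q_{j,j+1}=-i\xi a_{2j+1}a_{2j+2}$. With $v_0=0$, the $j$-th row of \eqref{Q} therefore gives $|v_{j+1}|\le Cr(|v_j|+|v_{j-1}|)$ for $1\le j<n$. Hence $1=|v|\le Cr^{n-1}|v_1|$, that is,
\[
|v_1|^2\ge c\la(\xi).
\]

\medskip
\noindent{\bf Step 3.}\ \
The inner product of \eqref{Q} with $v$ is a quadratic equation for $\eta$ with real coefficients:
\[
\eta^2+\ga|v_1|^2\eta+|Bv|^2=0.
\]
If $\eta$ is not real, then $\Re\,\eta=-\ga|v_1|^2/2\le-c\la(\xi)$. If $\eta$ is real, then
\[
-\ga|v_1|^2\eta\ge|Bv|^2\ge|(Bv)_1|^2=\xi^2|v_1|^2,
\]
so $-\ga\eta\ge\xi^2\ge r^{-2}\ge\la(\xi)$, because $n\ge2$. Theorem \ref{thm2} is proved.\qed

\section{Optimality of the exponents}

\subsection{Statement and strategy}

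Nothing in this section is needed for the theorems above. Let $\la(\xi)$ and $(p,q)$ be as in Theorem \ref{thm1} or Theorem \ref{thm2}, according to the model.

\begin{pro}\label{opt}
In both models, for every sufficiently small $|\xi|>0$ there is an eigenvalue with $-\Re\,\eta\le C\la(\xi)$. The same is true for every sufficiently large $|\xi|$, provided that $1$ (for Model I) or $a_m$ (for Model II) is a simple eigenvalue of $A_m$.
\end{pro}

An estimate of the form \eqref{point}, applied to an eigenvector, implies the corresponding eigenvalue bound. Thus $p$ can never be lowered, and $q-p$ cannot be lowered under the stated generic condition.

By \eqref{basic}, we have to find an eigenvector whose damped component is at most $C\la(\xi)^{1/2}|\phi|$. We select it by the continuity of the spectrum: the eigenvalues $\eta$ tend to those of $-L_m$ as $\xi\to0$, and the quotients $\eta/(i\xi)$ tend to the eigenvalues of $-A_m$ as $|\xi|\to\infty$. We then use the following observation. If $x_0=0$, $x_1,\dots,x_{d+1}\ge0$ and $0<\delta\le1/2$, then
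\begin{equation}\label{chain}
x_j\le\delta(x_{j-1}+x_{j+1})\quad(1\le j\le d)
\qquad\Longrightarrow\qquad x_1\le(2\delta)^dx_{d+1}.
\end{equation}
Indeed, $x_{j-1}\le x_j$ implies $x_j\le2\delta x_{j+1}\le x_{j+1}$, and induction on $j$ applies.

\subsection{Model I}

As $\xi\to0$, choose $\eta\to i$, which is an eigenvalue of $-L_m$. Then $|\eta|$ and $|\eta+\ga|$ stay away from zero. By \eqref{rj} and \eqref{rm}, we can apply \eqref{chain} with $x_j=|\phi_{m+1-j}|$, $d=m-4$ and $\delta=C|\xi|$. This gives $|\phi_m|\le C|\xi|^{m-4}|\phi|$, as required.

As $|\xi|\to\infty$, choose $z:=\eta/(i\xi)\to-1$. The matrix $A_m$ is the direct sum of a $2\times2$ block with eigenvalues $\pm1$ and a block $A'$ acting on $\phi'=(\phi_3,\dots,\phi_m)$. If $1$ is a simple eigenvalue of $A_m$, then $A'-I$ is invertible, so $(zI+A')^{-1}$ is bounded for large $|\xi|$. Since $|(zI+A')\phi'|\le C|\phi|/|\xi|$ by \eqref{eig}, we get $|\phi_m|\le C|\phi|/|\xi|$, as required.

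\subsection{Model II}

The off-diagonal entries of the matrix $Q$ in \eqref{Q} are bounded by $C|\xi|$, and
\[
Q_{jj}=\eta^2+\ga\eta P_{jj}+a_{2j}^2\xi^2+a_{2j+1}^2\qquad(1\le j<n).
\]
As $\xi\to0$, choose $\eta\to0$, which is possible since $L_m$ is singular. Then $Q_{jj}\to a_{2j+1}^2\ne0$. As $|\xi|\to\infty$, choose $\eta/(i\xi)\to-a_m$. Then $Q_{jj}/\xi^2\to a_{2j}^2-a_m^2$. This limit is nonzero when $a_m$ is simple, because the eigenvalues of $A_m$ are $\pm a_2,\pm a_4,\dots,\pm a_m$. In both regimes $|Q_{jj}|\ge c(1+\xi^2)$ for $1\le j<n$. So \eqref{chain} applies with $x_j=|v_j|$, $d=n-1$ and $\delta=C/r$, and it gives
\[
|\phi_2|=|v_1|\le Cr^{-(n-1)}|\phi|=C\la(\xi)^{1/2}|\phi|.
\]
This completes the proof of Proposition \ref{opt}.\qed

\end{document}
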